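\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sep}{\operatorname{sep}}

\title{Computing geometric intersection numbers in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackenby proved that the geometric intersection number of two normal 1-manifolds in a triangulated compact orientable surface can be computed in time that is polynomial in the number of triangles and the logarithms of the weights. We give a short proof of this theorem, in which the 1-manifolds are never placed in minimal position. Instead, we twist one curve many times about another, map the result to a free group, and read off the answer from the length of a reduced word.
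\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

A system of disjoint curves and arcs in a triangulated surface can be recorded by counting how often it crosses each edge. This is very economical, but it means that an efficient algorithm cannot afford to walk along the curves, let alone remove bigons one at a time. So it is not obvious how to find the \emph{geometric intersection number} $i(C_1,C_2)$, the least number of points in which two properly embedded 1-manifolds can be made to meet by an isotopy. The purpose of this paper is to give a short proof of the following theorem of Lackenby \cite[Theorem 1.1]{Lackenby}.

\begin{theorem}[{\sc Geometric intersection number}]
\label{Thm:Main}
Given a triangulation $\calT$ of a compact orientable surface $S$, and two properly embedded normal 1-manifolds $C_1$ and $C_2$ in $S$, one can compute $i(C_1,C_2)$ in time bounded by a polynomial in $|\calT|$, $\log w(C_1)$ and $\log w(C_2)$.
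\end{theorem}

Here $|\calT|$ counts the triangles, and $\calT$ need not be a simplicial complex. A 1-manifold $C$ is \emph{normal} if it meets each triangle in arcs that join the interiors of different sides. It is specified by its \emph{normal coordinates}, the numbers $w(e) = |C \cap e|$ for the edges $e$, written in binary. Their sum is the \emph{weight} $w(C)$. The surface may be closed, the 1-manifolds may have arc components and inessential components, and isotopies may slide endpoints along $\partial S$.

The idea of the proof is as follows. The essential case is that of two curves $c$ and $\gamma$ in a closed surface of genus at least two. Twisting $\gamma$ about $c$ a large number $N$ of times inserts $N$ copies of $c$ at each crossing. The copies inserted at the two corners of a bigon cancel, and the others do not. So the twisted curve is roughly $N\,i(c,\gamma)$ times as long as $c$. We measure these lengths in a free group, using a homomorphism from $\pi_1(S)$ that kills no short non-trivial loop. The words involved are exponentially long, but they can be handled in compressed form. A single estimate about large powers in a free group, Lemma \ref{Lem:BigPowers}, both supplies the homomorphism and shows that the measurement is accurate.

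\subsection{Comparison with previous work}

Lackenby's proof \cite{Lackenby} first changes the triangulation until one curve is simplicial, using a theorem of Lackenby and Yazdi. It then removes bigons in large batches, which requires an analysis of isotopy regions, their maximal enlargements and Reeb regions. We need neither step. The only algorithm that we quote is the basic orbit count of Agol, Hass and Thurston \cite{AHT}, which is also used in \cite{Lackenby}. Apart from this, we use only textbook facts about surfaces and groups. On the other hand, the methods of \cite{Lackenby} also produce minimal positions and deal with patterns, and ours do not.

For surfaces with boundary, there are earlier algorithms of Schaefer, Sedgwick and \v{S}tefankovi\v{c} \cite{SSS2}, Bell and Webb \cite{BellWebb} and Dynnikov \cite{Dynnikov}. More recently, Bell and Schleimer \cite{BellSchleimer} used train tracks and a half-GCD technique to compute intersection numbers in quasi-linear time, for curves given in their $\Delta$-coordinates. We make no attempt to optimise our polynomial.

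The closest of these to our approach is \cite{SSS2}, from which we take the idea of recovering an intersection number from a high power of a Dehn twist, stored as a compressed word. The homomorphisms to a free group and the large powers argument go back to Baumslag \cite{Baumslag}, and Macdonald \cite{Macdonald} used such homomorphisms to solve the compressed word problem in fully residually free groups. Our contribution is the observation that these two ideas together compute intersection numbers in closed surfaces, uniformly in the genus.

The two subroutines in Section \ref{Sec:Words} are known, and we include short proofs. The first is due to Lohrey \cite{Lohrey} (see also \cite[Section 3]{Schleimer}), and is usually deduced from Plandowski's equality test for compressed words. The second is Rauzy induction \cite{Rauzy} with Zorich's acceleration \cite{Zorich}, and our estimate of its running time is modelled on that of Erickson and Nayyeri \cite{EricksonNayyeri}. Compressed words for normal curves were introduced in \cite{SSS1}.

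\subsection{Structure of the paper}

Section \ref{Sec:Words} contains the two subroutines. In Section \ref{Sec:Twists}, we obtain compressed words for the components of a normal 1-manifold and for Dehn twists. In Section \ref{Sec:Free}, we construct the homomorphism to a free group. Theorem \ref{Thm:Main} is proved in Section \ref{Sec:Intersection}.

\section{Compressed words}
\label{Sec:Words}

\subsection{Straight-line programs}

\begin{definition}
A \emph{straight-line program} of \emph{size} $s$ is a list of rules defining words $W_1, \dots, W_s$, each of which is empty, a single letter, or the product of two earlier words in the list. A word is \emph{compressed} if it is given as a term of such a program.
\end{definition}

We write $\len(W)$ for the number of letters in a word $W$, so $\len(W_i) \leq 2^s$. One can count the occurrences of each letter in polynomial time, by working along the list. When words are built from one another, we keep them in a single program. A product then costs one more rule, an $N$th power costs $O(\log N)$ rules, and substituting compressed words for the letters costs the size of their program.

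Throughout, $F$ is the free group on $a$ and $b$. For $u \in F$, let $|u|$ be its reduced length and $\|u\|$ its cyclically reduced length. Note that $\|u\| = |u^2| - |u|$. Intervals are always intervals of integers.

\begin{theorem}[{\sc Basic AHT}, {\cite[Theorem 12]{AHT}}]
\label{Thm:AHT}
Suppose that we are given $k$ \emph{pairings}, that is, increasing or decreasing bijections between subintervals of $[1,L]$. Then the number of classes, or \emph{orbits}, of the equivalence relation that they generate on $[1,L]$ can be computed in time polynomial in $k$ and $\log L$.
\end{theorem}

\begin{lemma}[{\sc Reduced length}]
\label{Lem:Reduce}
Given a compressed word representing $u \in F$, one can compute $|u|$ and $\|u\|$ in polynomial time.
\end{lemma}

\begin{proof}
Let $W_1, \dots, W_s$ be the program, and let $V_i$ be the free reduction of $W_i$. We build a word $Z$ by starting with $aba^{-1}b^{-1}$ and appending the blocks $V_1, V_1^{-1}, V_2, V_2^{-1}, \dots$ in turn. Each block will be assembled from at most two copies of earlier subwords of $Z$. We store only the positions of the blocks and, for each copy, the increasing pairing between its positions and those of the original. There are $O(s)$ pairings, and $\log \len(Z) = O(s)$.

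At every stage there are exactly four orbits, one for each letter. So two subwords of $Z$ of the same length are equal if and only if there are still four orbits when the increasing pairing between them is added. We can test this by Theorem \ref{Thm:AHT}.

If $W_i$ has at most one letter, its blocks are copied from the start of $Z$. If $W_i = W_jW_k$, we use the test and a binary search to find the length $t$ of the longest common prefix of $V_j^{-1}$ and $V_k$. Then $V_i$ is $V_j$ without its last $t$ letters, followed by $V_k$ without its first $t$ letters. Likewise $V_i^{-1}$ is assembled from $V_k^{-1}$ and $V_j^{-1}$. This gives $|u|$. Applying it also to $u^2$ gives $\|u\|$.
\end{proof}

\subsection{Interval exchanges}

\begin{definition}
An \emph{exchange} is a permutation $f$ of $[1,L]$, together with a partition of $[1,L]$ into non-empty intervals $I_1, \dots, I_d$, on each of which $f$ is a translation. Each $I_\alpha$ carries a compressed word $U_\alpha$, which is the \emph{label} of each of its points. The \emph{itinerary} of a point $x$ is the product of the labels of $x, f(x), f^2(x), \dots$, taken once around its cycle.
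\end{definition}

\begin{lemma}[{\sc Trace an exchange}]
\label{Lem:Trace}
Given an exchange, one can partition the set of least elements of its cycles into at most $d$ intervals on which the itinerary is constant, and compute these itineraries as compressed words. The running time is polynomial in $d$, $\log L$ and the size of the labels.
\end{lemma}

\begin{proof}
We repeatedly delete points from the right-hand end of $[1,L]$, without changing the itineraries of the points that remain. Let $\alpha$ and $\beta$ be the indices with $L \in I_\alpha$ and $L \in f(I_\beta)$. One \emph{step} is as follows.
\begin{enumerate}
\item If $\alpha = \beta$, then $f$ is the identity on $I_\alpha$. Output $I_\alpha$ and $U_\alpha$, and delete $I_\alpha$.
\item If $\alpha \neq \beta$, let $J = I_\alpha \cap f(I_\beta)$. Then $f(J) \subset f(I_\alpha)$ is disjoint from $J$. Delete $J$, replace $f$ by $f^2$ on $f^{-1}(J)$, and give $f^{-1}(J)$ the label $U_\beta U_\alpha$.
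\end{enumerate}
A point deleted in (1) is the last survivor of its cycle, and a point deleted in (2) is not. So the output is correct.

In (2), the intervals $I_\alpha$ and $I_\beta$ are replaced by the non-empty members of $I_\alpha - J$, $I_\beta - f^{-1}(J)$ and $f^{-1}(J)$. If $|I_\alpha| = |I_\beta|$, then $d$ drops by one, as it does in (1). Otherwise, call the longer of the two intervals the \emph{winner} and the shorter the \emph{loser}, and let $f^{-1}(J)$ inherit the index of the loser. The winner is then shortened by the length of the loser, no other length changes, and the winner keeps its role as $I_\alpha$ or $I_\beta$ in the next step. A \emph{run} is a maximal sequence of consecutive steps with the same winner.

\emph{Each run can be performed quickly.} Suppose that $I_\alpha$ is the winner. Each step moves the image of the loser from the right-hand end to the place just after $f(I_\alpha)$. So the intervals whose images lie to the right of $f(I_\alpha)$ lose in rotation. Let $\sigma$ be their total length. While $|I_\alpha| > \sigma$, a full round takes place, whose only effect is to shorten $I_\alpha$ by $\sigma$ and to multiply their labels on the right by $U_\alpha$. We perform all $q = \lceil |I_\alpha|/\sigma \rceil - 1$ such rounds at once, using the power $U_\alpha^q$. Fewer than $d$ further steps finish the run. If $I_\beta$ is the winner, the same applies to the intervals to the right of $I_\beta$, whose labels are multiplied on the left by $U_\beta$.

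\emph{There are few runs.} Consider $n$ consecutive runs during which $d$ does not drop. Let $x_i$ and $y_i$ be the lengths of the winner at the start and end of the $i$th run. This winner is the first loser of the next run, and so
$$x_{i+1} \geq y_i + y_{i+1} \geq 2\sqrt{y_i y_{i+1}}.$$
The product of the lengths of all the intervals lies between $1$ and $L^d$, and the $i$th run divides it by $x_i/y_i$. Hence
$$L^d \geq \prod_{i=1}^{n-1} \frac{x_{i+1}}{y_{i+1}} \geq 2^{n-1} \sqrt{y_1/y_n} \geq 2^{n-1}/L.$$
So $n \leq 1 + (d+1)\log_2 L$. Since $d$ drops at most $d$ times, the lemma follows.
\end{proof}

\section{Normal curves and Dehn twists}
\label{Sec:Twists}

From now until the proof of Theorem \ref{Thm:Main}, the surface $S$ is closed, connected and oriented. We regard an edge path as a word whose letters are oriented edges of $\calT$. The reverse of $e$ is $\overline{e}$.

Let $C$ be a normal 1-manifold. A \emph{dart} is a pair $(e,j)$, where $e$ is an oriented edge and $1 \leq j \leq w(e)$. It stands for the $j$th point of $C$ along $e$, together with the direction along $C$ that enters the triangle on the left of $e$. Following $C$ across this triangle defines a permutation $f$ of the darts. Explicitly, let the boundary of the triangle be $e\,e'e''$, and let $\kappa(e) = (w(e) + w(e'') - w(e'))/2$ be the number of arcs of $C$ at the corner between $e''$ and $e$. Then
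\begin{equation}
\label{Eq:Exchange}
f(e,j) =
\begin{cases}
(\overline{e''},\, j) & \text{if } j \leq \kappa(e),\\
(\overline{e'},\, j - w(e) + w(e')) & \text{if } j > \kappa(e).
\end{cases}
\end{equation}
Give $(e,j)$ the empty label in the first case, and the label $\overline{e''}$ in the second. If we list the darts one oriented edge at a time, this is an exchange with $L = 2w(C)$ and $d \leq 6|\calT|$. Its cycles are the components of $C$, each taken with both orientations.

Sliding each dart back to the initial vertex of its edge homotopes the arc from $(e,j)$ to $f(e,j)$ onto its label. So the itinerary $W(e,j)$ of $(e,j)$ is a closed edge path, of length at most $w(C)$. It is homotopic to the following loop: run along $e$ to the $j$th point of $C$, turn left, go once around that component of $C$, and return along $e$.

\begin{lemma}[{\sc Components}]
\label{Lem:Components}
In time polynomial in $|\calT|$ and $\log w(C)$, one can list the oriented components of $C$ in at most $6|\calT|$ groups. For each group, one obtains the number of its members, their common normal coordinates, and a compressed closed edge path freely homotopic to them.
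\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem:Trace} to $f$, but with each interval labelled by a letter of its own. The length of an output interval is the size of a group. Counting the letters in its itinerary gives the normal coordinates, and substituting the original labels gives the edge path.
\end{proof}

Now let $c$ be a connected normal curve, and let $N$ be a positive integer. Using the darts of $c$, define
$$\tau_N(e) = W(e,1)^N \, W(e,2)^N \cdots W(e,w(e))^N \, e,$$
and extend $\tau_N$ to edge paths by substitution. This is the $N$th power of the left Dehn twist about $c$, although we will use only the formula.

\begin{lemma}[{\sc Dehn twist}]
\label{Lem:Twist}
A compressed word for $\tau_N(e)$ can be computed in time polynomial in $|\calT|$, $\log w(c)$ and $\log N$.
\end{lemma}

\begin{proof}
We may assume that $w(e) > 0$. Let $K = N w(c)$. Let $f$ be the exchange of $c$, and $f_K$ the exchange of $K$ parallel copies of $c$. For any oriented edge $h$ and $1 \leq k \leq K$, write $(h,j,k)$ for the dart $(h, K(j-1)+k)$ of these copies. By \eqref{Eq:Exchange}, $f_K$ acts as $f$ on $(h,j)$ and fixes $k$, and $(h,j,k)$ has the same label as $(h,j)$.

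Let $f'$ be $f_K$ followed by the cyclic shift that moves every dart one place along its oriented edge. With the labels of $f_K$, this is an exchange with at most $12|\calT|$ intervals. Start at $(e,j,1)$ and iterate $f'$. Each of the first $K-1$ steps applies $f$ and adds one to $k$. Every cycle of $f$ has length $w(c)$, and so the $K$th step arrives at $(e,j,K)$ and then shifts to $(e,j+1,1)$, with $j+1$ taken modulo $w(e)$. The labels along the way spell $W(e,j)^N$. Hence the itinerary of $(e,1,1)$ is $W(e,1)^N \cdots W(e,w(e))^N$. List the darts of $e$ first, so that $(e,1,1)$ is least in its cycle, and apply Lemma \ref{Lem:Trace}.
\end{proof}

\section{Mapping the surface group to a free group}
\label{Sec:Free}

\subsection{Large powers}

\begin{lemma}
\label{Lem:BigPowers}
Let $B$ and $N \geq 6B$ be positive integers. Let $u_1, \dots, u_k$ be non-trivial elements of $F$ with $|u_j| \leq B$, such that no two consecutive ones commute. Then $|u_1^N \cdots u_k^N|$ differs from $N \sum_j \|u_j\|$ by at most $6kB$.
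\end{lemma}

\begin{proof}
Write the reduced word for $u_j$ as $h_j v_j h_j^{-1}$, with $v_j$ cyclically reduced. Then $h_j v_j^{\pm N} h_j^{-1}$ is the reduced word for $u_j^{\pm N}$. So in the Cayley tree of $F$, the part of the geodesic from $1$ to $u_j^{\pm N}$ between distances $B$ and $3B$ runs along the axis of $u_j^{\pm 1}$, in the direction of translation.

Suppose that $3B$ letters of $u_j^N$ cancel against $u_{j+1}^N$. Then $u_j^{-1}$ and $u_{j+1}$ translate in the same direction along a common segment of length $2B \geq \|u_j\| + \|u_{j+1}\|$. So $u_j^{-1}u_{j+1}$ and $u_{j+1}u_j^{-1}$ agree on the first vertex of this segment. As $F$ acts freely, they are equal, contrary to hypothesis.

Thus fewer than $3B$ pairs of letters cancel at each junction. Each $u_j^N$ has at least $6B$ letters, so part of it survives and there is no further cancellation. Since $0 \leq |u_j^N| - N\|u_j\| \leq B$, the estimate follows.
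\end{proof}

We use the convention $[x,y] = xyx^{-1}y^{-1}$. Let $\Gamma = \langle a,b,p,q \mid [a,b][p,q] \rangle$ be the genus two surface group, and let $z = [a,b] \in F$. Since the relation says that $[a,b] = [q,p]$, there is a homomorphism $\pi_M \colon \Gamma \to F$ for each integer $M$, given by
$$a \mapsto a, \qquad b \mapsto b, \qquad q \mapsto z^M a z^{-M}, \qquad p \mapsto z^M b z^{-M}.$$
The following is a quantitative form of Baumslag's argument \cite{Baumslag}.

\begin{lemma}
\label{Lem:Baumslag}
If $h \in \Gamma$ is non-trivial and is represented by a word of length at most $R$, then $\pi_M(h) \neq 1$ for $M = 12R + 24$.
\end{lemma}

\begin{proof}
A \emph{syllable} of a word is a maximal subword in $a^{\pm 1}, b^{\pm 1}$ or in $p^{\pm 1}, q^{\pm 1}$. Among the words of length at most $R$ that represent $h$, choose one with fewest syllables. If it has just one, the conclusion is clear. Otherwise, no syllable is freely equal to a power of $[a,b]$ or $[q,p]$, since we could rewrite it in the other two generators, without lengthening it, and merge it with its neighbours. Hence
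$$\pi_M(h) = g_0 \, z^{\epsilon_1 M} g_1 \cdots z^{\epsilon_k M} g_k,$$
where $k \geq 2$, $\epsilon_j = \pm 1$, $\sum_j |g_j| \leq R$, and $g_1, \dots, g_{k-1} \notin \langle z \rangle$. This equals $u_1^M \cdots u_k^M g_0 \cdots g_k$, where $u_j = (g_0 \cdots g_{j-1}) z^{\epsilon_j} (g_0 \cdots g_{j-1})^{-1}$. As $z$ is not a proper power in $F$, it commutes with $gzg^{-1}$ only when $g \in \langle z \rangle$. So consecutive $u_j$ do not commute. Lemma \ref{Lem:BigPowers}, with $B = 2R+4$ and $N = M = 6B$, gives $|\pi_M(h)| \geq 4kM - 6kB - R > 0$.
\end{proof}

\subsection{Surfaces of arbitrary genus}

A \emph{cocycle} $\rho$ with values in a group $G$ assigns an element of $G$ to each oriented edge, so that the product $\rho(\gamma)$ along an edge path $\gamma$ depends only on its homotopy class relative to its endpoints. It is \emph{compressed} if its values are given as compressed words in the generators of $G$ and their inverses.

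The next lemma is the usual cut-and-paste classification of surfaces.

\begin{lemma}[{\sc Standard generators}]
\label{Lem:Standard}
Suppose that $S$ has genus $g \geq 1$. In time polynomial in $|\calT|$, one can compute a compressed cocycle that induces an isomorphism from $\pi_1(S)$ to $G_g = \langle a_1, b_1, \dots, a_g, b_g \mid [a_1,b_1] \cdots [a_g,b_g] \rangle$.
\end{lemma}

\begin{proof}
Collapse a spanning tree of the 1-skeleton, and then delete edges to merge the triangles into one polygon. This presents $\pi_1(S)$ with $2g$ generators and one relator, in which each generator occurs once with each sign. Every edge of $\calT$ becomes a word of length at most $4g$.

Suppose inductively that the relator is $PQ$, where $P$ is a product of commutators of some of the generators, and $Q$ is a non-empty word in which each remaining generator occurs once with each sign. Two generators must interleave in $Q$. For otherwise, $Q$ would be freely trivial and $\pi_1(S)$ would have $\mathbb{Z}$ as a free factor. So, after inverting generators if necessary,
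$$Q = A\,x\,B\,y\,C\,x^{-1} D\,y^{-1} E = [x',y'] \, ADCBE,$$
where $x' = A\,x\,(ADC)^{-1}$ and $y' = ADCB\,y\,(AD)^{-1}$. We replace the generators $x$ and $y$ by $x'$ and $y'$. This adds a commutator to $P$, and it substitutes words of length $O(g)$ for $x^{\pm 1}$ and $y^{\pm 1}$. After $g$ such steps, we reach $G_g$.
\end{proof}

\begin{lemma}[{\sc Cocycle in a free group}]
\label{Lem:Cocycle}
Suppose that $S$ has genus $g \geq 2$, and let $R$ be a positive integer. In time polynomial in $|\calT|$ and $\log R$, one can compute a compressed cocycle $\rho$ with values in $F$, such that $\rho(\gamma) \neq 1$ for every homotopically non-trivial closed edge path $\gamma$ with $\len(\gamma) \leq R$.
\end{lemma}

\begin{proof}
The $(g-1)$-fold cyclic cover of the genus two surface gives an embedding $G_g \to \Gamma$, namely
$$a_1 \mapsto a^{g-1}, \quad b_1 \mapsto b, \quad a_{i+2} \mapsto a^i p a^{-i}, \quad b_{i+2} \mapsto a^i q a^{-i} \qquad (0 \leq i \leq g-2).$$
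Indeed, apply the Reidemeister--Schreier method to the kernel of the map $\Gamma \to \mathbb{Z}/(g-1)$ that sends $a$ to $1$ and $b,p,q$ to $0$. The relations are the conjugates of $aba^{-1} = [p,q]^{-1} b$ by $a^i$, for $0 \leq i \leq g-2$. Using all but the last to eliminate the generators $a^i b a^{-i}$ with $i > 0$ leaves the presentation of $G_g$.

Composing with Lemma \ref{Lem:Standard} gives a compressed cocycle $\theta$ with values in $\Gamma$ that is injective on $\pi_1(S)$. Let $H$ be the greatest length of the words $\theta(e)$, so that $\log H$ is polynomially bounded. By Lemma \ref{Lem:Baumslag}, we may take $\rho = \pi_M \circ \theta$ with $M = 12RH + 24$.
\end{proof}

\section{Geometric intersection number}
\label{Sec:Intersection}

Suppose that $S$ has genus at least two, and let $c$ be an essential connected normal curve. Its lifts to the universal cover $\widetilde{S}$ are disjoint lines. They are the edges of the \emph{dual tree}, whose vertices are the complementary regions. Let $\gamma$ be a closed edge path based at a vertex $v$. Fix a lift $\widetilde{v}$ of $v$, so that $\pi_1(S,v)$ acts on $\widetilde{S}$ and on the tree. Define $\sep(\gamma)$ to be the number of lifts of $c$ that separate $\widetilde{v}$ from $\gamma \widetilde{v}$. This is the distance that $\gamma$ moves the vertex of the tree containing $\widetilde{v}$.

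We will use the standard properties of geodesic representatives in a hyperbolic metric on $S$; see \cite[Section 1.2]{FarbMargalit}. Isotoping $c$ to a geodesic does not change the action on the tree. It also shows that generators for the stabilisers of distinct lifts of $c$ have distinct axes, and so do not commute.

\begin{lemma}
\label{Lem:Translation}
If $\gamma$ is freely homotopic to a simple closed curve $c'$, then
$$i(c,c') = \max \{ 0, \, \sep(\gamma^2) - \sep(\gamma) \}.$$
\end{lemma}

\begin{proof}
We may assume that $c'$ is essential. Let $\iota = i(c,c')$, and make both curves geodesic. If $\iota > 0$, then the axis of $\gamma$ in $\widetilde{S}$ crosses each lift of $c$ at most once. So it traces out a line in the tree, which $\gamma$ translates by $\iota$. If $r$ is the distance from the base vertex to this line, then $\sep(\gamma) = 2r + \iota$ and $\sep(\gamma^2) = 2r + 2\iota$. If $\iota = 0$, then $\gamma$ fixes a vertex of the tree. If $r$ is the distance to the nearest fixed vertex, then $\sep(\gamma^2) \leq 2r = \sep(\gamma)$.
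\end{proof}

The following is the main step.

\begin{theorem}[{\sc Count separating lifts}]
\label{Thm:Sep}
Suppose that $S$ has genus at least two. Given a connected normal curve $c$ and a compressed closed edge path $\gamma$, one can decide whether $c$ is essential and, if it is, compute $\sep(\gamma)$. The running time is polynomial in $|\calT|$, $\log w(c)$ and the size of $\gamma$.
\end{theorem}

\begin{proof}
Let $m = w(c)$, $n = \max\{1, \len(\gamma)\}$ and $R = 2n + m$. Let $\rho$ be the cocycle given by Lemma \ref{Lem:Cocycle} for the length $4R$. Let $W$ be the edge path for $c$ given by Lemma \ref{Lem:Components}, and compute $\lambda = \|\rho(W)\|$ by Lemma \ref{Lem:Reduce}. Since $\len(W) \leq m$, the curve $c$ is essential if and only if $\lambda > 0$. Suppose that it is, and set
$$B = R \max_e |\rho(e)|, \qquad N = 15nmB.$$
We claim that
\begin{equation}
\label{Eq:Formula}
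\sep(\gamma) \ \text{ is the nearest integer to } \ \frac{|\rho(\tau_N(\gamma))|}{N\lambda}.
\end{equation}
This will prove the theorem. For $\log N$ is polynomially bounded, so Lemma \ref{Lem:Twist} and substitution give a compressed word for $\rho(\tau_N(\gamma))$, and Lemma \ref{Lem:Reduce} gives its reduced length.

The path $\gamma$ crosses $c$ some number $r \leq nm$ of times. Suppose that the $s$th crossing is at the dart $(e,j)$, and let $\eta$ be the part of $\gamma$ before this occurrence of $e$. Define $x_s = \eta \, W(e,j) \, \eta^{-1}$. This closed edge path has length at most $R$ and is freely homotopic to $c$, with one of its orientations. By the definition of $\tau_N$,
$$\tau_N(\gamma) = x_1^N x_2^N \cdots x_r^N \, \gamma \quad \text{in } \pi_1(S,v).$$

Lift $\gamma$ to a path starting at $\widetilde{v}$, and let $\ell_1, \dots, \ell_r$ be the lifts of $c$ that it crosses, in order. They form an edge path in the dual tree. By the description of $W(e,j)$ in Section \ref{Sec:Twists}, $x_s$ is the generator of the stabiliser of $\ell_s$ that translates $\ell_s$ to the left, as seen when crossing it. So $x_s$ depends only on $\ell_s$ and the direction of crossing, and reversing this direction inverts it. Deleting a backtrack from the path in the tree therefore cancels two adjacent factors $x^N x^{-N}$. When no backtracks remain, we have a geodesic in the tree, of length $k = \sep(\gamma)$, and
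$$\tau_N(\gamma) = y_1^N y_2^N \cdots y_k^N \, \gamma,$$
where $y_1, \dots, y_k$ is a subsequence of $x_1, \dots, x_r$.

Consecutive $y_j$ generate the stabilisers of distinct lifts of $c$, so they do not commute. Their commutator is an edge path of length at most $4R$, and hence $\rho(y_j)$ and $\rho(y_{j+1})$ do not commute either. Moreover, $\|\rho(y_j)\| = \lambda$, $|\rho(y_j)| \leq B$ and $|\rho(\gamma)| \leq B$. Lemma \ref{Lem:BigPowers} now gives
$$\Big| \, |\rho(\tau_N(\gamma))| - Nk\lambda \, \Big| \leq 6kB + B \leq 7nmB < N/2,$$
which proves \eqref{Eq:Formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We may assume that $S$ is connected, and we orient it.

If $\partial S \neq \emptyset$, we double $S$, $\calT$, $C_1$ and $C_2$ along $\partial S$. The doubles $DC_1$ and $DC_2$ are normal, and the number of triangles and the weights at most double. We claim that $i(DC_1,DC_2) = 2\,i(C_1,C_2)$. Components that bound discs or are parallel to arcs in $\partial S$ contribute to neither side, so we may ignore them. The others double to essential curves. Isotope $C_1$ and $C_2$ into minimal position. They then have no complementary bigon, and no half-bigon, that is, no complementary disc bounded by one arc in each of $C_1$, $C_2$ and $\partial S$. A complementary bigon for the doubles that missed $\partial S$ would give a bigon in $S$. One that met $\partial S$ would be preserved by the reflection, and half of it would be a half-bigon. So there is none, and the claim follows from the bigon criterion \cite[Proposition 1.7]{FarbMargalit}.

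We may therefore assume that $S$ is closed. Then $i(C_1,C_2)$ is the sum of $i(c,c')$ over the components $c$ of $C_1$ and $c'$ of $C_2$, because inessential components can be shrunk away, and the rest can be placed parallel to their geodesic representatives in a metric of constant curvature. Apply Lemma \ref{Lem:Components} to $C_1$ and $C_2$. It suffices to compute $i(c,c')$ for one pair from each of the at most $36|\calT|^2$ pairs of groups. We then add these numbers with their multiplicities, and divide by four to account for the orientations.

If $S$ is a sphere, then $i(c,c') = 0$. If $S$ is a torus, then $i(c,c')$ is the absolute value of the determinant of the two homology classes. We find these by applying the cocycle of Lemma \ref{Lem:Standard} to the two edge paths and counting letters. In higher genus, let $\gamma$ be the compressed edge path for $c'$, and apply Theorem \ref{Thm:Sep} to $\gamma$ and to $\gamma^2$. If $c$ is inessential, then $i(c,c') = 0$. Otherwise, $i(c,c')$ is given by Lemma \ref{Lem:Translation}.
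\end{proof}

\end{document}
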